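\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{frontmatter}
\title{Estimating the erasure robustness of symmetric frames by monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A frame is numerically erasure-robust if all of its subcollections of a given size are well-conditioned.
There are usually far too many subcollections to check one at a time.
For unit norm tight frames that are invariant under signed permutations, Fickus, Jasper, Mixon and Peterson showed that the worst-case frame bounds can instead be estimated from an explicit list of step functions.
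Their proof turns this list into an $\varepsilon$-net for the sphere and uses it to approximate the extreme eigenvectors of each subframe operator.
We give a short proof of the same theorem, with the same step functions and constants, that uses neither nets nor eigenvectors.
It rests on the fact that an even convex function of one variable is nondecreasing on the positive axis.
\end{abstract}
\end{frontmatter}


\section{Introduction}

Fix positive integers $M\leq K\leq N$ and vectors $\set{\varphi_n}_{n=1}^N$ in $\bbR^M$.
We write $x(m)$ for the $m$th entry of $x\in\bbR^M$, and $\calK$ always denotes a $K$-element subset of $\set{1,\dotsc,N}$.
For $0<\alpha\leq\beta$, these vectors form a $(K,\alpha,\beta)$-\textit{numerically erasure-robust frame} (NERF) when
\begin{equation}
\label{eq.NERF}
\alpha\norm{x}^2\leq\sum_{n\in\calK}\abs{\ip{x}{\varphi_n}}^2\leq\beta\norm{x}^2,
\quad\forall x\in\bbR^M,\ \forall\calK.
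\end{equation}
If $\beta/\alpha$ is of moderate size, a receiver can then stably recover $x$ from any $K$ of its $N$ coefficients $\ip{x}{\varphi_n}$.
The best constants in~\eqref{eq.NERF} are the \textit{optimal NERF bounds} $\alpha_K\geq0$ and $\beta_K$.
Finding them directly means solving $\binom NK$ eigenvalue problems.

Early work on frames with erasures includes~\cite{GoyalKK:01,CasazzaK:03,HolmesP:04}.
NERFs were defined by Fickus and Mixon~\cite{FickusM:12}; for later work on random frames and Gabor frames, see~\cite{Wang:14} and~\cite{SalanevichS:25}, respectively.
Our subject is the main result of Fickus, Jasper, Mixon and Peterson~\cite[Theorem~6]{FickusJMP:15}, which estimates $\alpha_K$ and $\beta_K$ for a frame with the symmetries of the cube by sorting the frame coefficients of certain step functions.
The only earlier proof we know of is theirs, and it has three stages.
The step functions are shown to form an $\varepsilon$-net, in chordal distance, for the nonnegative nondecreasing unit vectors (their Lemma~5).
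The orbit of this net is shown to be a net for the whole sphere that yields the same sorted coefficients (Lemma~4 and Theorem~3).
Finally, each subframe operator is diagonalized, and separate estimates are made at net points near its top and bottom eigenvectors (Theorems~1 and~2).

In that argument, symmetry serves to avoid repeated computations.
We observe that it also provides monotonicity.
Both $\beta_K$ and $\beta_K-\alpha_K$ are maxima over the sphere of convex functions that are even in each variable, and such a function cannot decrease when the entries of a nonnegative vector are rounded up.
So we never need to ask how close a rounded vector is to the original, or how that error affects a subframe operator.
We only need its length.

The step functions, the upward rounding and the estimate of the rounded vector's length are taken from~\cite{FickusJMP:15}, as is the idea of optimizing over $\calK$ before $x$.
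The monotonicity principle is classical for norms; see Bauer, Stoer and Witzgall~\cite{BauerSW:61} or~\cite[Proposition~IV.1.1]{Bhatia:97}.
It has been combined with rounding to geometric levels in algorithms for symmetric norms; see~\cite[Proposition~3.4]{BlasiokBCKY:17} and~\cite{AndoniNNRW:17}.
Our contribution is to notice that this principle controls both NERF bounds, and so can replace the covering and spectral arguments.

In the next section, we prove one inequality about symmetric convex functions.
In Section~3, we apply it twice to obtain the theorem.
Neither proof relies on any cited result.
Section~4 illustrates the argument with a small example.


\section{Bounding symmetric convex functions with step functions}

We use the parameters of~\cite{FickusJMP:15}.
Given $0<\varepsilon<1$, take an integer $L\geq2$ and define $\delta\in(0,1]$ so that
\begin{equation}
\label{eq.parameters}
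(L-1)(1-\varepsilon^2)^L\leq\tfrac1M\bigl(\tfrac{L-1}L\bigr)^L,
\qquad
\delta=[M(L-1)]^{-\frac1{2L}}.
\end{equation}
After dividing by $L-1$ and taking $L$th roots, the inequality here reads
\begin{equation}
\label{eq.parameters restated}
1-\varepsilon^2\leq\tfrac{L-1}L\,\delta^2.
\end{equation}
The step functions $\set{\psi_r}_{r=1}^R$ are the normalizations $y/\norm{y}$ of the vectors
\begin{equation}
\label{eq.steps}
y=(\delta^{l_1},\dotsc,\delta^{l_M}),
\qquad
L-1\geq l_1\geq\dotsb\geq l_M\geq0,
\end{equation}
listed once for each of the $R=\binom{M+L-1}{L-1}$ choices of integer exponents.
A \textit{signed permutation} is a matrix that permutes the entries of a vector and changes some of their signs.

\begin{lemma}
\label{lemma.rounding}
Let $f:\bbR^M\to[0,\infty)$ be convex, with $f(tx)=t^2f(x)$ for all $t>0$ and $f(Ux)=f(x)$ for all signed permutations $U$.
Then for every unit vector $x$,
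\begin{equation*}
(1-\varepsilon^2)f(x)\leq\max_{r=1,\dotsc,R}f(\psi_r).
\end{equation*}
\end{lemma}

\begin{proof}
By invariance, we may assume $0\leq x(1)\leq\dotsb\leq x(M)\leq1$.
Let $y(m)$ be the least of the numbers $1,\delta,\dotsc,\delta^{L-1}$ that is at least $x(m)$.
Then $y$ has the form~\eqref{eq.steps}, so $y=\norm{y}\psi_r$ for some $r$.
For each $m$, either $\delta y(m)<x(m)$ or $\delta y(m)=\delta^L$.
Squaring and summing gives
\begin{equation*}
\delta^2\norm{y}^2\leq\norm{x}^2+M\delta^{2L}=\tfrac L{L-1},
\end{equation*}
and so $(1-\varepsilon^2)\norm{y}^2\leq1$ by~\eqref{eq.parameters restated}.

When all entries but one are held fixed, $f$ becomes an even convex function $h$ of one variable, so that $h(s)\leq\max\set{h(-t),h(t)}=h(t)$ whenever $0\leq s\leq t$.
Raising the entries of $x$ to those of $y$ one at a time therefore gives $f(x)\leq f(y)$.
Hence
\begin{equation*}
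(1-\varepsilon^2)f(x)\leq(1-\varepsilon^2)f(y)=(1-\varepsilon^2)\norm{y}^2f(\psi_r)\leq f(\psi_r).\qedhere
\end{equation*}
\end{proof}


\section{Estimating NERF bounds with convex functions}

For any $x\in\bbR^M$, the sums of the $K$ smallest and $K$ largest of the numbers $\set{\abs{\ip{x}{\varphi_n}}^2}_{n=1}^N$ are
\begin{equation*}
a(x):=\min_{\calK}\sum_{n\in\calK}\abs{\ip{x}{\varphi_n}}^2,
\qquad
b(x):=\max_{\calK}\sum_{n\in\calK}\abs{\ip{x}{\varphi_n}}^2,
\end{equation*}
respectively.
Optimizing these over the sphere gives the optimal NERF bounds, while optimizing them over the step functions gives the approximate bounds computed in~\cite{FickusJMP:15}:
\begin{equation}
\label{eq.bounds}
\alpha_K=\min_{\norm{x}=1}a(x),
\qquad
\beta_K=\max_{\norm{x}=1}b(x),
\qquad
\alpha_{K,\varepsilon}:=\min_r a(\psi_r),
\qquad
\beta_{K,\varepsilon}:=\max_r b(\psi_r).
\end{equation}

Recall that $\set{\varphi_n}_{n=1}^N$ is a \textit{unit norm tight frame} if its members are unit vectors and $\sum_{n=1}^N\abs{\ip{x}{\varphi_n}}^2=\frac NM\norm{x}^2$ for all $x$.
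It is \textit{invariant under signed permutations} if for each such matrix $U$ there is a permutation $\sigma$ of $\set{1,\dotsc,N}$ with $U\varphi_n=\pm\varphi_{\sigma(n)}$ for all $n$.
For these frames, Lemma~\ref{lemma.rounding} applies directly to $b$.
The function $a$ need not be convex, so we use the standard device of subtracting it from a multiple of $\norm{x}^2$.
This yields Theorem~6 of~\cite{FickusJMP:15}.

\begin{theorem}
\label{theorem.main}
Suppose that $\set{\varphi_n}_{n=1}^N$ is a unit norm tight frame for $\bbR^M$ and is invariant under signed permutations.
Let $0<\varepsilon<1$, let $L\geq2$ and $\delta$ satisfy~\eqref{eq.parameters}, and let $\set{\psi_r}_{r=1}^R$ be the normalizations of the $\binom{M+L-1}{L-1}$ vectors~\eqref{eq.steps}.
For every $M\leq K\leq N$, the quantities~\eqref{eq.bounds} satisfy
\begin{equation*}
\tfrac1{1-\varepsilon^2}\Bigl(\alpha_{K,\varepsilon}-\varepsilon^2\min\bigl\{\tfrac NM,\tfrac1{1-\varepsilon^2}\beta_{K,\varepsilon}\bigr\}\Bigr)
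\leq\alpha_K\leq\alpha_{K,\varepsilon},
\qquad
\beta_{K,\varepsilon}\leq\beta_K\leq\min\bigl\{\tfrac NM,\tfrac1{1-\varepsilon^2}\beta_{K,\varepsilon}\bigr\}.
\end{equation*}
\end{theorem}

\begin{proof}
Each $\psi_r$ is a unit vector, so $\alpha_K\leq\alpha_{K,\varepsilon}$ and $\beta_{K,\varepsilon}\leq\beta_K$.
Tightness gives $\beta_K\leq\frac NM$.
For the remaining inequalities, consider $b$ together with
\begin{equation*}
c(x):=\beta_K\norm{x}^2-a(x)=\max_{\calK}\Bigl(\beta_K\norm{x}^2-\sum_{n\in\calK}\abs{\ip{x}{\varphi_n}}^2\Bigr).
\end{equation*}
Both are maxima of positive semidefinite quadratic forms; for $c$, this follows from the definition of $\beta_K$.
Both are therefore nonnegative, convex and homogeneous of degree two.
They are also invariant under any signed permutation $U$, because $\abs{\ip{Ux}{\varphi_{\sigma(n)}}}=\abs{\ip{x}{\varphi_n}}$ for all $n$.
Applying Lemma~\ref{lemma.rounding} to $b$ and to $c$, and maximizing over unit vectors $x$, we obtain
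\begin{equation*}
(1-\varepsilon^2)\beta_K\leq\beta_{K,\varepsilon},
\qquad
(1-\varepsilon^2)(\beta_K-\alpha_K)\leq\beta_K-\alpha_{K,\varepsilon}.
\end{equation*}
The first inequality completes the upper estimate of $\beta_K$.
The second rearranges to $(1-\varepsilon^2)\alpha_K\geq\alpha_{K,\varepsilon}-\varepsilon^2\beta_K$, and inserting the upper estimate of $\beta_K$ gives the lower estimate of $\alpha_K$.
\end{proof}

We make two remarks on how this statement compares with~\cite{FickusJMP:15}.
First, the theorem is phrased there for $\varepsilon>0$, with $\varepsilon<1$ left implicit.
The restriction is necessary, since the upper estimate of $\beta_K$ is undefined when $\varepsilon=1$ and negative when $\varepsilon>1$.

Second, the computations in Section~5 of~\cite{FickusJMP:15} use a shorter list of step functions, keeping only those $y$ in~\eqref{eq.steps} for which
\begin{equation*}
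\delta^2\sum_{m:\,y(m)>\delta^{L-1}}y(m)^2\leq1\leq\norm{y}^2.
\end{equation*}
The vector $y$ in the proof of Lemma~\ref{lemma.rounding} meets both conditions: we have $y(m)\geq x(m)$ for every $m$, and $\delta y(m)<x(m)$ whenever $y(m)>\delta^{L-1}$.
The proofs above thus also establish that version of the theorem.


\section{An example of monotonicity in a symmetric frame}

To see why the proof works with $c$, consider the twelve vectors $\frac1{\sqrt2}(e_i\pm e_j)$, $1\leq i<j\leq4$, where $\set{e_i}_{i=1}^4$ is the standard basis of $\bbR^4$.
This unit norm tight frame is the running example of~\cite{FickusJMP:15}.
Take $K=11$.
Since $e_1$ is orthogonal to one of the frame vectors, $\beta_{11}=\frac NM=3$, and so
\begin{equation*}
c(x)=\max_{i<j}\max_{\pm}\tfrac12\bigl(x(i)\pm x(j)\bigr)^2=\max_{i<j}\tfrac12\bigl(\abs{x(i)}+\abs{x(j)}\bigr)^2.
\end{equation*}
Now let $x=(0,0,t,1)$ and increase $t$ from $0$ to $1$.
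The individual form $\frac12(x(3)-x(4))^2$ decreases, and $a(x)=\frac52-t+\frac52t^2$ also decreases until $t=\frac15$.
In contrast, $c(x)=\frac12(1+t)^2$ increases throughout.
Monotonicity can thus fail both for a fixed erasure pattern and for $a$ itself, and it appears once we subtract from $\beta_K\norm{x}^2$ and maximize over all patterns.
The maximum of $c$ on the sphere is $1$, giving $\alpha_{11}=2$, in agreement with the value tabulated in~\cite{FickusJMP:15}.


\section*{Conclusions and future work}

For frames that are invariant under signed permutations, the upper and lower NERF estimates are two cases of a single inequality for convex functions.
The argument depends on sign changes being symmetries of the frame.
It therefore does not replace Theorems~1 and~2 of~\cite{FickusJMP:15} for frames without symmetry, where nets remain the natural tool.

The proof of Lemma~\ref{lemma.rounding} uses only one property of the vectors~\eqref{eq.steps}: every nonnegative nondecreasing unit vector lies entrywise below one of them whose squared length is at most $(1-\varepsilon^2)^{-1}$.
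Any finite list of nonzero vectors with this property gives the same estimates.
It would be useful to know how short such a list can be in the dimensions that arise in practice.
Restricting the widths of the steps as well as their heights, as is done for symmetric norms in~\cite{AndoniNNRW:17}, is a natural place to start.


\end{document}
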